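\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\w}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of long time existence for 3D cubic quasilinear
wave systems with weakly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For 3D cubic quasilinear wave systems with several speeds, Gao, Li and Yin
proved almost global existence for data of size $\ve$ in a Sobolev space, and
global existence and scattering when the data also carry a weight
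$\w{x}^{\mu}$ with $0<\mu<1$. We give a short proof of both theorems in
physical space. Kirchhoff's formula and a bound for the overlap of two spherical
shells yield a weighted $L^2_tL^\infty_x$ estimate with no loss in the exponent
of the weight. A continuity argument for this one norm then suffices. The proof
also improves the statements: the lifespan is at least $e^{c\ve^{-2}}$ even when
the nonlinearity depends on $u$, and the global solution decays like
$(1+t+|x|)^{-\mu}$ for data in $H^5\times H^4$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results and remarks}

Let $u=(u^1,\dots,u^m)$ be an $\R^m$-valued function on $[0,\infty)\times\R^3$.
We study the Cauchy problem
\begin{equation}\label{eq:wave}
\left\{
\begin{aligned}
&\Box_{c_i}u^i=G^i(u,\p u,\p^2u),\qquad i=1,\dots,m,\\
&(u,\p_tu)(0,x)=(u_0,u_1)(x),
\end{aligned}
\right.
\end{equation}
where $\Box_c=\p_t^2-c^2\Delta$, the speeds $c_i$ are positive, and
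$\p=(\p_0,\dots,\p_3)=(\p_t,\nabla)$. With $U=(u,\p u)$, the nonlinearity is
\begin{equation}\label{eq:G}
G=\sum_{\alpha,\beta=0}^3q^{\alpha\beta}(U)\,\p_\alpha\p_\beta u
+\sum_{\alpha=0}^3p^\alpha(U)\,\p_\alpha u .
\end{equation}
The real $m\times m$ matrices $q^{\alpha\beta}$ and $p^\alpha$ are smooth near
$U=0$ and satisfy
\begin{equation}\label{eq:sym}
q^{\alpha\beta}=q^{\beta\alpha}=(q^{\alpha\beta})^{T},\qquad
|q^{\alpha\beta}(U)|+|p^\alpha(U)|=O(|U|^2).
\end{equation}
The systems of Gao, Li and Yin \cite[(1.1)--(1.3)]{GLY} correspond to matrices
whose entries are quadratic forms in $U$. We prove the following two theorems.

\begin{theorem}\label{thm:1}
For each integer $N\ge4$ there are $\kappa,\ve_0>0$ with the following property.
If $0<\ve<\ve_0$ and
\begin{equation}\label{data1}
\|u_0\|_{H^{N+1}}+\|u_1\|_{H^N}\le\ve,
\end{equation}
then \eqref{eq:wave} has a unique solution
$u\in C([0,T_\ve];H^{N+1})\cap C^1([0,T_\ve];H^N)$, where
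$T_\ve=e^{\kappa\ve^{-2}}-e$.
\end{theorem}

\begin{theorem}\label{thm:2}
For each $\mu\in(0,1)$ and each integer $N\ge4$ there are $C,\ve_0>0$ with the
following property. If $0<\ve<\ve_0$ and
\begin{equation}\label{data2}
\|u_0\|_{H^{N+1}}+\|u_1\|_{H^N}
+\sum_{|a|\le3}\|\w{x}^\mu\p_x^a(\nabla u_0,u_1)\|_{L^2}\le\ve,
\end{equation}
then \eqref{eq:wave} has a unique solution
$u\in C([0,\infty);H^{N+1})\cap C^1([0,\infty);H^N)$. With
$Z=|u|+\sum_{|a|\le1}|\p_x^a\p u|$, it satisfies
\begin{align}
\|\p u\|_{L^\infty([0,\infty);H^N)}&\le C\ve,\label{res1}\\
\|(1+t+|x|)^{\mu}Z\|_{L^\infty([0,\infty)\times\R^3)}&\le C\ve,\label{res2}\\
\|(1+t+|x|)^{\mu/2}Z\|_{L^2([0,\infty);L^\infty)}&\le C\ve.\label{res3}
\end{align}
Furthermore, the system $\Box_{c_i}u^{\infty,i}=0$, $1\le i\le m$, has a solution
$u^\infty$ with $\p u^\infty(0)\in H^{N-1}$ and
\begin{equation}\label{res4}
\|\p(u-u^\infty)(t)\|_{H^{N-1}}\le C\ve^3(1+t)^{-\mu},\qquad t\ge0.
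\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{GLY}. The first of those
gives the lifespan $e^{\kappa\ve^{-1}}-e$ in general, and
$e^{\kappa\ve^{-2}}-e$ when $G$ does not involve undifferentiated $u$. The second
assumes $N\ge\lceil4+2\mu\rceil$ and takes the sum in \eqref{data2} over
$|a|\le5$. Its decay and space-time estimates have an arbitrary exponent
$\mu^-<\mu$ in place of $\mu$.
\end{remark}

\begin{remark}
No result of \cite{GLY} is used. Besides Kirchhoff's formula, we quote only the
classical local theory of symmetric hyperbolic systems and its calculus
inequalities, which are stated in Section \ref{sec:local}. We do not address the
question, raised in \cite{GLY}, of global existence under \eqref{data1} alone.
\end{remark}

\subsection{Applications of main results}

Since \eqref{eq:sym} allows higher order terms, the theorems apply directly to the
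models in \cite[Section 1.2]{GLY}. Two of these depend on $u$ itself:
\begin{itemize}
\item the wave map system
$\Box_1u^i=-\sum_{j,k}\Gamma^i_{jk}(u)(\p_tu^j\p_tu^k-\nabla u^j\cdot\nabla u^k)$
in normal coordinates, where $\Gamma^i_{jk}(0)=0$;
\item the liquid crystal equation
$\p_t^2u=c(u)\operatorname{div}(c(u)\nabla u)$, where $c(0)>0$ and $c'(0)=0$.
\end{itemize}
For the second, Theorem \ref{thm:1} raises the lifespan bound of \cite{GLY} from
$e^{c\ve^{-1}}$ to $e^{c\ve^{-2}}$. For wave maps the null structure gives much
stronger results; see the references in \cite{GLY}.

\subsection{Previous results}

\noindent$\bullet$ \textbf{Localized data.}
Small, rapidly decaying data for a cubic wave equation in 3D give a global solution
by Klainerman's vector field method \cite{Kl}. Pusateri and Shatah \cite{PS} treat
systems by space-time resonances, with weights up to $|x|^2$ on the data.

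\smallskip
\noindent$\bullet$ \textbf{The endpoint Strichartz estimate.}
The $L^2_tL^\infty_x$ estimate for finite energy waves in 3D is false, as shown by
Klainerman and Machedon \cite{KM}. It remains false for frequency localized data
\cite{MS,Tao}. Joly, M\'etivier and Rauch \cite{JMR} proved it on $[0,T]$ for
frequencies at most $\lambda$, with a factor $\ln^{1/2}(1+\lambda T)$. The case
$\mu=0$ of Theorem \ref{thm:lin} below is a variant of their estimate. With angular
regularity, endpoint estimates lead to global solutions of semilinear cubic equations
in 3D \cite{MNNO} and to almost global solutions in 2D \cite{FW}.

\smallskip
\noindent$\bullet$ \textbf{Weakly decaying data.}
Hou and Yin \cite{HY} used weighted Strichartz estimates for quasilinear
Klein--Gordon equations with an arbitrarily small weight on the data. Gao, Li and Yin
\cite{GLY} developed this approach for \eqref{eq:wave}, and theirs is the only earlier
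proof of their theorems that we know. Gao and Yin \cite{GY} then treated Chaplygin
gases with the weight $\w{x}^{1+\mu}$, deriving pointwise bounds from integrals over
spheres.

\subsection{Sketch of the proofs}

Put $A=1+t+|x|$. The energy of $u$ stays bounded as long as $Z\in L^2_tL^\infty_x$.
Following \cite{GLY}, we estimate this norm with a power of $A$ as a weight.
Suppressing derivatives, our linear estimate for $0<\mu<1$ is
\begin{equation}\label{sk1}
\|A^{\mu/2}Z\|_{L^2_tL^\infty_x}\ls\ve+\|A^\mu G\|_{L^1_tL^2_x},
\end{equation}
and the cubic form of $G$ gives
\begin{equation}\label{sk2}
\|A^\mu G\|_{L^1_tL^2_x}\ls
\|A^{\mu/2}Z\|_{L^2_tL^\infty_x}^2\,\|\p u\|_{L^\infty_tH^4_x}.
\end{equation}
The exponents match, so these two inequalities and the energy estimate close the
argument. When $\mu=0$, the right side of \eqref{sk1} acquires a factor
$\ln^{1/2}(e+T)$, and the same argument proves Theorem \ref{thm:1}.

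The estimate in \cite[Theorem 3.1]{GLY} has an exponent strictly below $\mu/2$ on the
left of \eqref{sk1}. To recover this loss, that paper proves weighted non-endpoint
Strichartz estimates and propagates two additional Besov-type norms. It relies on
dyadic decompositions in frequency and space, oscillatory integrals, interpolation
and the theory of $A_2$ weights. None of these is needed here.

To prove \eqref{sk1}, we bound a free wave at $(t,x)$ by an integral of its data over
the shell $t\le|y-x|\le t+1$. By duality it then suffices to estimate the weighted
overlap of two shells. This is Lemma \ref{lem:overlap}, the main point of the paper.
It leads to the kernel $(ts)^{-\mu/2}|t-s|^{\mu-1}$, which is homogeneous of degree
$-1$ and defines a bounded operator on $L^2(0,\infty)$ when $0<\mu<1$.

The overlap lemma combines two known facts. One is the $|t-s|^{-1}$ bound for the
$TT^*$ kernel of the sine propagator; see Montgomery-Smith \cite[Section 3]{MS}. The
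other is that a shell of unit thickness meets a ball of radius $R$ in volume
$O(R^2)$, as observed in the proof of \cite[Lemma 3.3]{GLY}. We prove both in the form
we need.

Section \ref{sec:pre} contains the preliminaries and Section \ref{sec:lin} the linear
estimate. The nonlinear estimates are in Section \ref{sec:apriori}, and the theorems
are deduced in Sections \ref{sec:pf1} and \ref{sec:pf2}.

\subsection{Notations}

\begin{itemize}
\item $\w{x}=(1+|x|^2)^{1/2}$ and $A=A(t,x)=1+t+|x|$.
\item $|\nabla^{\le k}f|=\sum_{|a|\le k}|\p_x^af|$. Inside a norm we omit the bars.
\item $Z[v]=|v|+|\nabla^{\le1}\p v|$.
\item $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, and
$L^p_TL^r=L^p([0,T];L^r(\R^3))$.
\item $\Lambda_0(T)=\ln(e+T)$, and $\Lambda_\mu(T)=1$ for $0<\mu<1$.
\item $f\ls g$ means $f\le Cg$. The constant may depend on $\mu$, $N$ and the system,
but not on $T$ or $\ve$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

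\subsection{Kirchhoff's formula and spherical shells}

For $t\ge0$ and $x\in\R^3$, define
\[
\Sigma(t,x)=\{y:\ t\le|y-x|\le t+1\},\qquad
\sigma_{t,x}(y)=\frac{\mathbf 1_{\Sigma(t,x)}(y)}{|y-x|},
\]
and
\[
K_th(x)=\int_{\R^3}\sigma_{t,x}(y)h(y)\,dy
=\int_t^{t+1}\!\!\int_{\Sph}h(x+r\omega)\,r\,d\omega\,dr .
\]
In polar coordinates one sees that
\begin{equation}\label{eq:basic}
\|\sigma_{t,x}\|_2^2=4\pi,\qquad
\int_0^\infty\|h\|_{L^2(\Sigma(r,x))}^2\,dr\le\|h\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:kirch}
Let $\Box_1v=0$ with $(v,\p_tv)(0)=(f,g)\in H^4\times H^3$, and put
$h=|\nabla^{\le3}(\nabla f,g)|$. Then
\begin{equation}\label{eq:kirch}
Z[v](t,x)\ls K_th(x)+\int_t^\infty K_rh(x)\,\frac{dr}{1+r}.
\end{equation}
If $f=0$, the integral term can be omitted.
\end{lemma}

\begin{proof}
By Sobolev's inequality and \eqref{eq:basic}, each term of \eqref{eq:kirch} depends
continuously on $(f,g)\in H^4\times H^3$. So we may assume $f,g\in C_c^\infty$.

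Let $M_t\psi(x)=\frac1{4\pi}\int_{\Sph}\psi(x+t\omega)\,d\omega$. We pass from spheres
to shells in the classical way. A smooth function $\varphi$ of one variable satisfies
\[
\varphi(t)=-\int_t^{t+1}\big[(t+1-r)\varphi(r)\big]'\,dr
=\int_t^{t+1}(r-t)\big[(t+1-r)^2\varphi(r)\big]''\,dr .
\]
Take $\varphi(r)=\psi(x+r\omega)$. Use $t\le r$ in the first formula and $r-t\le r$ in
the second, and integrate in $\omega$. This gives
\begin{equation}\label{eq:trace}
tM_t|\psi|\ls K_t\big(|\nabla^{\le1}\psi|\big),\qquad
M_t|\psi|\ls K_t\big(|\nabla^{\le2}\psi|\big).
\end{equation}

Let $W$ be either $v$ or a derivative $\p_x^a\p_\alpha v$ with $|a|\le1$. It is a free
wave, and its data $(W_0,W_1)$ satisfy $|\nabla^{\le1}(\nabla W_0,W_1)|\ls h$.
Kirchhoff's formula
\[
W(t,x)=M_tW_0(x)+\frac t{4\pi}\int_{\Sph}(\omega\cdot\nabla W_0+W_1)(x+t\omega)\,d\omega
\]
and the first bound in \eqref{eq:trace} give $|W|\ls|M_tW_0|+K_th$.
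If $W$ is one of the derivatives, then $|\nabla^{\le2}W_0|\ls h$, and the second bound
gives $|M_tW_0|\ls K_th$. If $W=v$, the two bounds together give
\[
|M_tf|\le\int_t^\infty M_r|\nabla f|\,dr\ls\int_t^\infty K_rh\,\frac{dr}{1+r}.
\qedhere
\]
\end{proof}

\subsection{Local existence and calculus inequalities}\label{sec:local}

We use the following classical theorem; see Kato \cite{Kato} and
\cite[Chapter 2]{Majda}. Consider
\begin{equation}\label{eq:SH}
\mathcal A^0(U)\p_tU=\sum_{j=1}^3\mathcal A^j(U)\p_jU+\mathcal F(U),
\end{equation}
with coefficients smooth on a ball $|U|\le2\eta$. Assume that all $\mathcal A^\alpha$
are symmetric, $\mathcal A^0$ is positive definite and $\mathcal F(0)=0$. If $N\ge3$,
$U(0)\in H^N(\R^3)$ and $\|U(0)\|_\infty\le\eta$, then there is a unique solution in
$C([0,\tau];H^N)\cap C^1([0,\tau];H^{N-1})$. The time $\tau>0$ depends on the data only
through an upper bound for $\|U(0)\|_{H^N}$.

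We also use Moser's inequalities \cite[Proposition 2.1]{Majda}. For $|a|=k\ge1$,
\begin{align}
\|\p_x^a(fg)\|_2&\ls\|f\|_\infty\|\nabla^kg\|_2+\|\nabla^kf\|_2\|g\|_\infty,\label{M1}\\
\|\p_x^a(fg)-f\p_x^ag\|_2&\ls\|\nabla f\|_\infty\|\nabla^{k-1}g\|_2
+\|\nabla^kf\|_2\|g\|_\infty,\label{M2}\\
\|\p_x^a\Phi(f)\|_2&\ls\|\nabla^kf\|_2 .\label{M3}
\end{align}
In \eqref{M3}, $f$ takes values in a fixed closed ball on which $\Phi$ is smooth.

\section{Weighted linear estimates}\label{sec:lin}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:lin}
Let $0\le\mu<1$ and $c>0$. Suppose that $\Box_cv=F$ on $[0,T]\times\R^3$, with
$(v,\p_tv)(0)=(f,g)\in H^4\times H^3$ and $F\in L^1([0,T];H^3)$. Then
\begin{equation}\label{eq:lin}
\begin{split}
&\|A^\mu Z[v]\|_{L^\infty_TL^\infty}
+\Lambda_\mu(T)^{-1/2}\|A^{\mu/2}Z[v]\|_{L^2_TL^\infty}\\
&\qquad\ls\|\w{x}^\mu\nabla^{\le3}(\nabla f,g)\|_2
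+\|A^\mu\nabla^{\le3}F\|_{L^1_TL^2}.
\end{split}
\end{equation}
\end{theorem}

\subsection{The overlap of two shells}

\begin{lemma}\label{lem:overlap}
For $0\le\mu<1$, $t,s\ge0$ and $x,z\in\R^3$,
\begin{equation}\label{eq:overlap}
I_\mu:=\int_{\R^3}\w{y}^{-2\mu}\sigma_{t,x}(y)\sigma_{s,z}(y)\,dy
\ls A(t,x)^{-\mu}A(s,z)^{-\mu}(1+|t-s|)^{\mu-1}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Case 1.} $\mu=0$.

By \eqref{eq:basic} we have $I_0\le4\pi$. We may therefore assume that $|t-s|\ge2$ and
that the two shells meet. Then $\ell=|x-z|\ge|t-s|-1\ge|t-s|/2$. Put $r=|y-x|$ and
$\rho=|y-z|$, and let $\theta$ be the angle between $y-x$ and $z-x$. Since
$\rho^2=r^2+\ell^2-2r\ell\cos\theta$, the volume element, integrated around the axis
through $x$ and $z$, is
\[
2\pi r^2\sin\theta\,d\theta\,dr=2\pi\ell^{-1}r\rho\,d\rho\,dr .
\]
On the intersection of the shells the integrand is $(r\rho)^{-1}$, and each of
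$r,\rho$ lies in an interval of length one. Hence
$I_0\le2\pi/\ell\ls(1+|t-s|)^{-1}$.

\smallskip
\noindent\textbf{Case 2.} $0<\mu<1$.

We claim that
\begin{equation}\label{eq:ball}
\int_{|y|\le R}\sigma_{t,x}(y)^2\,dy\ls\frac{R^2}{A(t,x)^2}\qquad(R\ge1).
\end{equation}
If $A(t,x)\le4R$, this follows from \eqref{eq:basic}. Otherwise, every
$y\in\Sigma(t,x)$ with $|y|\le R$ satisfies
\[
2|y-x|\ge t+|x|-R\ge A(t,x)/2,
\]
so that $\sigma_{t,x}(y)\le4/A(t,x)$. The part of any sphere inside $\{|y|\le R\}$ lies
in a cap of chordal radius $2R$, and so has area at most $4\pi R^2$. Thus
$\Sigma(t,x)\cap\{|y|\le R\}$ has volume at most $4\pi R^2$, which proves
\eqref{eq:ball}.

Put $P=A(t,x)^{-1}A(s,z)^{-1}$ and $Q=(1+|t-s|)^{-1}$. By \eqref{eq:ball}, the
Cauchy--Schwarz inequality and Case 1,
\[
I_\mu=2\mu\int_1^\infty\Big(\int_{\w{y}\le R}\sigma_{t,x}\sigma_{s,z}\,dy\Big)
\frac{dR}{R^{1+2\mu}}
\ls2\mu\int_0^\infty\min\{PR^2,Q\}\,\frac{dR}{R^{1+2\mu}}
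=\frac{P^\mu Q^{1-\mu}}{1-\mu}.
\qedhere
\]
\end{proof}

\subsection{$L^\infty$--$L^2$ estimates and Strichartz estimates for shell integrals}

\begin{lemma}\label{lem:K}
For $0\le\mu<1$ and $h\ge0$,
\begin{align}
A(t,x)^\mu K_th(x)&\ls\|\w{y}^\mu h\|_{L^2(\Sigma(t,x))},\label{K1}\\
\|A^{\mu/2}K_th\|_{L^2_TL^\infty}&\ls\Lambda_\mu(T)^{1/2}\|\w{y}^\mu h\|_2.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{K1} follows from the Cauchy--Schwarz inequality and
\eqref{eq:overlap} with $(s,z)=(t,x)$.

We prove \eqref{K2} by duality. Let $\phi\ge0$ on $[0,T]\times\R^3$, and suppose that
$b(t)=\|\phi(t)\|_1$ satisfies $\|b\|_{L^2(0,T)}\le1$. Put
\[
\Psi(y)=\int_0^T\!\!\int_{\R^3}\phi(t,x)A(t,x)^{\mu/2}\sigma_{t,x}(y)\,dx\,dt .
\]
Then
\[
\int_0^T\!\!\int_{\R^3}\phi\,A^{\mu/2}K_th\,dx\,dt=\int_{\R^3}h\Psi\,dy
\le\|\w{y}^\mu h\|_2\,\|\w{y}^{-\mu}\Psi\|_2 .
\]
Expand the square of the last norm, and use \eqref{eq:overlap} and $A(t,x)\ge t$.
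We obtain
\begin{equation}\label{eq:TT}
\|\w{y}^{-\mu}\Psi\|_2^2\ls
\int_0^T\!\!\int_0^T\frac{b(t)b(s)}{(ts)^{\mu/2}(1+|t-s|)^{1-\mu}}\,ds\,dt .
\end{equation}
It remains to bound this integral by $C\Lambda_\mu(T)$.

If $\mu=0$, the inequality $2b(t)b(s)\le b(t)^2+b(s)^2$ bounds it by $2\ln(1+T)$.
If $0<\mu<1$, we use Schur's argument for homogeneous kernels
\cite[Chapter IX]{HLP}. We have
\[
2b(t)b(s)\le(t/s)^{1/2}b(t)^2+(s/t)^{1/2}b(s)^2 .
\]
By symmetry and the substitution $s=\lambda t$, the integral in \eqref{eq:TT} is at most
\[
\int_0^Tb(t)^2\,dt\int_0^\infty\lambda^{-(1+\mu)/2}|1-\lambda|^{\mu-1}\,d\lambda .
\]
The $\lambda$-integral converges at $1$ because $\mu>0$, and at $0$ and $\infty$
because $\mu<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

Rescaling time changes $A$, $Z[v]$ and $\Lambda_\mu$ by bounded factors, so we take
$c=1$. By linearity there are two cases.

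\smallskip
\noindent\textbf{Case 1.} $F=0$.

Apply Lemma \ref{lem:kirch}. The term $K_th$ is controlled by Lemma \ref{lem:K}. For
the other term, use \eqref{K1}, the inequality $A(r,x)\ge A(t,x)$ for $r\ge t$, the
Cauchy--Schwarz inequality in $r$, and \eqref{eq:basic}. They give
\[
\int_t^\infty K_rh(x)\,\frac{dr}{1+r}
\ls A(t,x)^{-\mu}(1+t)^{-1/2}\|\w{y}^\mu h\|_2 .
\]
This is sufficient for both norms in \eqref{eq:lin}, because
$\int_0^T(1+t)^{-1-\mu}\,dt\ls\Lambda_\mu(T)$.

\smallskip
\noindent\textbf{Case 2.} $f=g=0$.

By Duhamel's principle, $v(t)=\int_0^tv_s(t-s)\,ds$, where $v_s$ is the free wave with
data $(0,F(s))$. Since $v_s(0)=0$, one time derivative produces no boundary term.
Thus Lemma \ref{lem:kirch} gives
\begin{equation}\label{eq:duh}
Z[v](t,x)\ls\int_0^tK_{t-s}h_s(x)\,ds,\qquad h_s=|\nabla^{\le3}F(s)| .
\end{equation}
For $0\le\nu\le1$ and $0\le s\le t$ we have
$A(t,x)^\nu\le A(t-s,x)^\nu+(1+s)^\nu$. Using \eqref{K1} with the exponents $\mu$ and
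$0$, we get
\[
A(t,x)^\mu K_{t-s}h_s(x)\ls\|\w{y}^\mu h_s\|_2+(1+s)^\mu\|h_s\|_2 .
\]
Using \eqref{K2} with the exponents $\mu$ and $\mu/2$, and noting that $A\ge1$ and
$\Lambda_{\mu/2}=\Lambda_\mu$, we get
\[
\Lambda_\mu(T)^{-1/2}\|A(t,x)^{\mu/2}K_{t-s}h_s\|_{L^2_t([s,T];L^\infty)}
\ls\|\w{y}^\mu h_s\|_2+(1+s)^{\mu/2}\|\w{y}^{\mu/2}h_s\|_2 .
\]
Both right sides are at most $2\|A(s,\cdot)^\mu h_s\|_2$. Minkowski's inequality in
\eqref{eq:duh} now gives \eqref{eq:lin}. \qed

\section{A priori estimates}\label{sec:apriori}

\subsection{Reformulation of the system}

In this section $N\ge4$. Repeated indices $j,k$ are summed from $1$ to $3$, and
$\alpha$ from $0$ to $3$. Fix $\eta\in(0,1)$ so that, for $|U|\le2\eta$, the
coefficients in \eqref{eq:G} are smooth and their operator norms satisfy
$\sum_{\alpha,\beta}|q^{\alpha\beta}(U)|\le\frac12\min\{1,c_1^2,\dots,c_m^2\}$. Put
\[
\mathcal C=\operatorname{diag}(c_1^2,\dots,c_m^2),\qquad
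\gamma^{00}=I-q^{00}(U),\qquad\gamma^{jk}=\delta^{jk}\mathcal C+q^{jk}(U).
\]
The matrix $\gamma^{00}$ and the block matrix $(\gamma^{jk})$ are symmetric and
uniformly positive definite. The system reads
\begin{equation}\label{eq:L}
Lu:=\gamma^{00}\p_t^2u-2q^{0j}\p_j\p_tu-\gamma^{jk}\p_j\p_ku=p^\alpha\p_\alpha u .
\end{equation}
Substituting $\p_t^2u=\mathcal C\Delta u+G$ in \eqref{eq:G} and inverting
$\gamma^{00}$, we also find that solutions satisfy
\begin{equation}\label{eq:BV}
G=B(U)V,\qquad V=(\p u,\nabla\p u),
\end{equation}
where $B$ is smooth and $B(U)=O(|U|^2)$.

Write
\[
Z=Z[u],\qquad\zeta(t)=\|Z(t)\|_\infty,\qquad E(t)=\|\p u(t)\|_{H^N}.
\]
We call a solution $u\in C([0,T];H^{N+1})\cap C^1([0,T];H^N)$ \emph{admissible} if
$\zeta\le\eta$ on $[0,T]$. Let $T^*$ be the supremum of the times $T$ for which an
admissible solution exists.

\begin{lemma}\label{lem:cont}
There is $\eta_1>0$ such that $E(0)\le\eta_1$ implies $T^*>0$. If moreover
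$E\le\eta_1$ on $[0,T^*)$, then $T^*=\infty$.
\end{lemma}

\begin{proof}
In the unknowns $u$ and $v_\alpha=\p_\alpha u$, the equation \eqref{eq:L} becomes
\[
\p_tu=v_0,\qquad
\gamma^{00}\p_tv_0=2q^{0j}\p_jv_0+\gamma^{jk}\p_jv_k+p^\alpha v_\alpha,\qquad
\gamma^{jk}\p_tv_k=\gamma^{jk}\p_kv_0 .
\]
By \eqref{eq:sym}, this system has the form \eqref{eq:SH}. It implies
$\p_t(v_k-\p_ku)=0$, so for our data it is equivalent to \eqref{eq:L}. This gives
local existence and uniqueness.

Since $\|u\|_\infty\ls\|u\|_{W^{1,6}}\ls\|\nabla u\|_{H^1}$, Sobolev's inequality gives
$\zeta\ls E$. Choose $\eta_1$ so that $E\le\eta_1$ implies $\zeta\le\eta/2$. The first
assertion follows by continuity. Suppose that $E\le\eta_1$ on $[0,T^*)$ and
$T^*<\infty$. Then $\|u(t)\|_2\le\|u_0\|_2+\eta_1t$, so $\|U(t)\|_{H^N}$ is bounded on
$[0,T^*)$. The solution therefore extends beyond $T^*$, and by continuity it is still
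admissible for a short time. This contradicts the definition of $T^*$.
\end{proof}

In the rest of this section, $u$ is an admissible solution on $[0,T]$.

\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
For $0\le t\le T$,
\begin{equation}\label{eq:energy}
\|G(t)\|_{H^{N-1}}\ls\zeta(t)^2E(t),\qquad
E(t)\ls E(0)\exp\Big(C\int_0^t\zeta(s)^2\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be an entry of $q^{\alpha\beta}$, $p^\alpha$ or $B$. We can write
$\Phi(U)=\Phi_1(U)\cdot U$ with $\Phi_1$ smooth and $\Phi_1(0)=0$. By \eqref{M1} and
\eqref{M3},
\begin{equation}\label{eq:coef}
\|\Phi(U)\|_{W^{1,\infty}}\ls\zeta^2,\qquad
\|\nabla^n\Phi(U)\|_2\ls\|U\|_\infty\|\nabla^nU\|_2\ls\zeta E\quad(1\le n\le N).
\end{equation}
Note that $\|u\|_2$ does not occur. Since $\|V\|_\infty\ls\zeta$ and
$\|V\|_{H^{N-1}}\ls E$, the bound for $G$ follows from \eqref{eq:BV} and \eqref{M1}.

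The equation $\p_t^2u=\mathcal C\Delta u+B(U)V$ now gives $\|\p^2u\|_\infty\ls\zeta$
and $\|\p^2u\|_{H^{N-1}}\ls E$. In particular
$\|\p(q^{\alpha\beta}(U))\|_\infty\ls\zeta^2$. Apply $\p_x^a$ to \eqref{eq:L}, and use
\eqref{M1}, \eqref{M2} and \eqref{eq:coef}. This yields
\begin{equation}\label{eq:comm}
\|L\p_x^au\|_2\ls\zeta^2E\qquad(|a|\le N).
\end{equation}
The quantity
\[
\mathcal E[v]=\int_{\R^3}\big(\gamma^{00}\p_tv\cdot\p_tv
+\gamma^{jk}\p_kv\cdot\p_jv\big)\,dx
\]
is comparable to $\|\p v\|_2^2$. Multiplying $Lv$ by $\p_tv$ and integrating by parts
with the help of \eqref{eq:sym}, we obtain
\[
\mathcal E[v](t)\le\mathcal E[v](0)
+C\int_0^t\big(\|Lv\|_2\|\p v\|_2+\zeta^2\|\p v\|_2^2\big)\,ds .
\]
We use this for $v=\p_x^au$ with $|a|\le N$. For $|a|=N$ it is justified, as usual, by
mollifying in $x$ and using Friedrichs' commutator lemma, since the coefficients are
Lipschitz. Summing over $a$ and using \eqref{eq:comm} and Gronwall's inequality gives
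the bound for $E$.
\end{proof}

\subsection{Weighted estimate of the cubic nonlinearity}

\begin{lemma}\label{lem:cubic}
Let $w$ and $\tilde w$ be positive, locally Lipschitz functions on $\R^3$, with
$|\nabla w|\le w$. At each time,
\begin{equation}\label{eq:cubic}
\|\tilde w\,w\,\nabla^{\le3}G\|_2\ls\|\tilde wZ\|_\infty\|wZ\|_\infty E,
\end{equation}
with a constant independent of the weights.
\end{lemma}

\begin{proof}
Put $D=|\nabla^{\le4}\p u|$, so that $\|D\|_2\ls E$. Pointwise,
\[
|U|+|\nabla U|+|V|\ls Z\le1,\qquad|\nabla V|\ls Z+|\nabla^2U|,\qquad
|\nabla^{\le3}\nabla U|+|\nabla^{\le3}V|\ls D .
\]
By the chain rule,
\[
|\nabla^{\le1}(B(U))|\ls Z^2,\qquad|\nabla^2(B(U))|\ls Z^2+Z|\nabla^2U|,\qquad
|\nabla^3(B(U))|\ls ZD .
\]
Leibniz's rule in \eqref{eq:BV} therefore gives
\[
|\nabla^{\le3}G|\ls Z^2D+Z|\nabla^2U|^2 .
\]
So it suffices to prove that $\|w|\nabla^2U|^2\|_2\ls\|wZ\|_\infty E$. This is a
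Gagliardo--Nirenberg inequality with a weight, and the usual proof applies. Replacing
$w$ by $\min\{w,n\}$ and letting $n\to\infty$, we may assume that $w$ is bounded. Let
$\varphi\in H^3$ be a component of $\nabla U$, and put $\psi=\p_l\varphi$ for a fixed
$l\in\{1,2,3\}$. Integration by parts gives
\[
\|w\psi^2\|_2^2=-\int_{\R^3}\varphi\,\big(2w\,\p_lw\,\psi^3+3w^2\psi^2\p_l\psi\big)\,dx
\ls\|w\varphi\|_\infty\|w\psi^2\|_2\|\psi\|_{H^1}.
\]
Since $|\varphi|\le Z$ and $\|\psi\|_{H^1}\ls E$, the claim follows.
\end{proof}

\subsection{The continuity argument}

For $0\le\mu<1$, put
\[
X(t)=\|A^{\mu/2}Z\|_{L^2([0,t];L^\infty)} .
\]
Lemma \ref{lem:cubic} with $w=\tilde w=A(s,\cdot)^{\mu/2}$, integrated over
$0\le s\le t$, gives
\begin{equation}\label{eq:GX}
\|A^\mu\nabla^{\le3}G\|_{L^1([0,t];L^2)}\ls X(t)^2\sup_{[0,t]}E .
\end{equation}

\begin{lemma}\label{lem:boot}
Let $0\le\mu<1$. Assume \eqref{data1} if $\mu=0$, and \eqref{data2} if $\mu>0$. There
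is $\kappa>0$, independent of $\ve$ and $T$, such that
$\ve^2\Lambda_\mu(T)\le\kappa$ implies
\begin{equation}\label{eq:boot}
\sup_{[0,T]}E\ls\ve,\qquad X(T)\ls\ve\Lambda_\mu(T)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that $X(T)$ is finite. For $n\ge1$, let $w_n=\min\{\w{x},n\}^\mu$. Then
$w_n(x)\le(1+|x-y|)w_n(y)$, so \eqref{eq:basic} gives
\[
\|w_nK_\tau h\|_\infty\ls(2+\tau)\|w_nh\|_2 .
\]
Apply Theorem \ref{thm:lin} to the free part of each $u^i$, and apply \eqref{eq:duh},
with time rescaled, to its Duhamel part. Then use Lemma \ref{lem:cubic} with
$\tilde w=w_n$ and $w=1$. For $t\le T$ this gives
\[
\|w_nZ(t)\|_\infty\le C'+C'\int_0^t\|w_n\nabla^{\le3}G(s)\|_2\,ds
\le C'+C''\int_0^t\|w_nZ(s)\|_\infty\,ds .
\]
The constants may depend on $T$ and $\sup_{[0,T]}E$, but not on $n$. Each $w_n$ is
bounded, so Gronwall's inequality applies. Letting $n\to\infty$, we see that
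$\w{x}^\mu Z$ is bounded on $[0,T]\times\R^3$. Hence $X$ is finite and continuous on
$[0,T]$, and $X(0)=0$.

Now suppose that $t\le T$ and $X(t)\le1$. Since $\int_0^t\zeta^2\,ds\le X(t)^2$,
Lemma \ref{lem:energy} gives $\sup_{[0,t]}E\ls\ve$. Theorem \ref{thm:lin}, applied to
each $u^i$, and \eqref{eq:GX} then give
\[
X(t)\le C\Lambda_\mu(T)^{1/2}\big(\ve+\ve X(t)^2\big)\le C_1\ve\Lambda_\mu(T)^{1/2},
\]
where $C_1$ is independent of $\ve$ and $T$. With $\kappa=(2C_1)^{-2}$, the right side
is at most $1/2$. By continuity, $X$ never reaches $1$ on $[0,T]$. Both bounds
therefore hold with $t=T$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}

Take $\kappa$ from Lemma \ref{lem:boot} with $\mu=0$, and note that
$\ve^2\Lambda_0(T_\ve)=\kappa$. For small $\ve$, Lemma \ref{lem:cont} gives $T^*>0$.
Suppose that $T^*\le T_\ve$. Then Lemma \ref{lem:boot} applies for every $T<T^*$, and
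gives $E\le C\ve$ on $[0,T^*)$. If $C\ve_0\le\eta_1$, Lemma \ref{lem:cont} yields
$T^*=\infty$, a contradiction. Thus $T^*>T_\ve$. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:pf2}

\subsection{Global existence and uniform estimates}

Here $\Lambda_\mu=1$. If $\ve_0^2\le\kappa$, then Lemma \ref{lem:boot} applies for every
$T<T^*$. Hence $E\le C\ve\le\eta_1$ on $[0,T^*)$ when $\ve_0$ is small, and
$T^*=\infty$ by Lemma \ref{lem:cont}. Letting $T\to\infty$ in \eqref{eq:boot} gives
\eqref{res1} and \eqref{res3}.

\subsection{Scattering}

We have $\zeta(s)\le(1+s)^{-\mu/2}\|A^{\mu/2}Z(s)\|_\infty$. By \eqref{eq:energy},
\eqref{res1} and \eqref{res3},
\begin{equation}\label{eq:tail}
\int_t^\infty\|G(s)\|_{H^{N-1}}\,ds\ls\ve^3(1+t)^{-\mu}.
\end{equation}
Define
\[
u^{\infty,i}(t)=u^i(t)
+\int_t^\infty\frac{\sin(c_i(t-s)|\nabla|)}{c_i|\nabla|}\,G^i(s)\,ds .
\]
By \eqref{eq:tail}, the integral converges in $\dot H^1$. Its first derivatives in $t$
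and $x$ converge in $H^{N-1}$, with norm $O(\ve^3(1+t)^{-\mu})$. This proves
\eqref{res4} and shows that $\p u^\infty(0)\in H^{N-1}$. Applying $\Box_{c_i}$ to the
integral gives $-G^i$, so $\Box_{c_i}u^{\infty,i}=0$.

\subsection{Pointwise decay}

By Theorem \ref{thm:lin}, \eqref{eq:GX} and \eqref{eq:boot}, for every $T>0$,
\[
\|A^\mu Z\|_{L^\infty_TL^\infty}\ls\ve+X(T)^2\sup_{[0,T]}E\ls\ve .
\]
This is \eqref{res2}, and Theorem \ref{thm:2} is proved. \qed

\end{document}
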